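\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathcal{E}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\bc}{\overline{B}}
\newcommand{\oC}{\overline{C}}
\newcommand{\uC}{\underline{C}}
\newcommand{\omu}{\bar{\mu}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\cn}{\,|\,}

\begin{document}

\title{Short Proofs of the Capacity Bounds for\\ Discrete Energy Harvesting Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a discrete memoryless channel whose transmitter runs on harvested energy and a finite battery. For Markov energy arrivals, Mao and Hassibi bounded the capacity from below by information rates and from above by a series of finite block length quantities. Their proofs use the ergodic theory of Markov channels, subadditivity arguments on equivalent channels, and results on channels with feedback. In this work we prove the same bounds, under the same hypotheses, from two short lemmas. The first obtains both asymptotic mean stationarity and ergodicity of the input-output process from one inequality, without constructing a stationary version of the channel. The second uses the chain rule to compute the largest information that can be sent in $N$ steps to a receiver who sees the channel state. The block upper bounds and their linear complexity versions follow by applying it to suitable channels.
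\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{} wireless sensor that lives on harvested energy can send a symbol only when it can pay for it. The resulting input constraint is random, depends on all earlier inputs, and is hidden from the receiver. With an unlimited battery, the Gaussian channel loses nothing compared with an average power constraint \cite{OU}. With a finite battery and i.i.d.\ arrivals, \cite{SNO} gives a multi-letter capacity formula, while \cite{OzelState} and \cite{OzelArrival} treat receivers that observe the battery and the arrivals, respectively. Mao and Hassibi \cite{MH} study discrete channels with finite-order Markov arrivals. Their main result is a family of computable bounds on the capacity: achievable information rates, a series of upper bounds, and, for i.i.d.\ arrivals, a series of lower bounds. These are spread over several statements in \cite{MH}, which we collect in Theorem~\ref{thm:main}. The achievable rates are derived there from the Kieffer--Rahe construction of a two-sided stationary channel \cite{KR}, an amended form of the mixing results of Gray, Dunham and Gobbi \cite{GDG}, and Adler's theorem \cite{Adler}. The upper bounds are derived from two subadditivity proofs in the manner of Gallager \cite{Gallager}, and are then made computable with results adapted from \cite{TM,PWG}.

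In this work we give a proof that needs none of these intermediate results. For the achievable rates, we compare the conditional probability of a future event with a function of the input alone. Averaging this comparison over time proves asymptotic mean stationarity, and applying it to an invariant event proves ergodicity. For the upper bounds, we allow the message to have any distribution and the encoder to use any information about the past. This class of transmissions is closed under conditioning on past outputs, so a single use of the chain rule yields the dynamic programming recursion. The block length $N$ bound for Markov arrivals is then the one-step bound of an auxiliary channel.

Several of the ideas are classical. Coding with strategies is due to Shannon \cite{ShannonCSI}, and conditioning on past outputs is how he treated feedback \cite{ShannonFB}. The recursion is the one in \cite{MH}, which follows Chen and Berger \cite{CB}. According to \cite{MH}, a proof idea for the i.i.d.\ upper bounds also appears in \cite{OzelArrival}. The link between loss of memory and zero-one laws is well known for Markov chains \cite{BF}. Apart from \cite{KR,GDG,MH}, the closest work to our first lemma concerns Markov chains in stationary random environments, where one constructs randomly invariant measures; see, e.g., \cite{Stenflo,Truquet}. Our argument requires neither that construction nor a stationary input.

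Section~\ref{sec:models} sets up the models and Section~\ref{sec:theorem} states the theorem. Section~\ref{sec:rates} proves the achievable rates, and Section~\ref{sec:bounds} proves the upper and lower bounds. Section~\ref{sec:relax} recovers the other forms of the upper bounds given in \cite{MH}, and Section~\ref{sec:concl} concludes. The appendix extends the first lemma to two-sided channels, which the capacity bounds do not need.

\subsection{Notation}

\begin{itemize}
\item We write $z_m^n=(z_m,\ldots,z_n)$ and $z^n=z_1^n$. Logarithms are natural. Statement numbers of \cite{MH} refer to its arXiv version.
\item For a stochastic matrix $P$, $\delta(P)\in[0,1]$ is the largest total variation distance between two of its rows.
\item Let $T$ be a measurable map of a probability space $(\Omega,\mu)$ into itself. We call $\mu$ \emph{asymptotically mean stationary} (AMS) if $\omu(F)=\lim_k\frac1k\sum_{n<k}\mu(T^{-n}F)$ exists for every event $F$. An event is \emph{invariant} if $T^{-1}F=F$, and $\mu$ is \emph{ergodic} if every invariant event has probability $0$ or $1$. For a random process, $T$ is the left shift.
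\end{itemize}

\section{System Models}\label{sec:models}

All alphabets are finite and all energies are non-negative integers. At time $n$ the battery holds $B_n\in\{0,\ldots,\bc\}$ and the energy $E_n\in\E$ arrives. The transmitter sends $X_n\in\X$ over a discrete memoryless channel (DMC) $p(y|x)$ with output $Y_n\in\Y$, subject to
\begin{equation}\label{eq:energy}
S_n=S(B_n,E_n),\qquad \gamma(X_n)\le S_n,\qquad B_{n+1}=\min\{S_n-\gamma(X_n),\bc\}.
\end{equation}
Here $S_n$ is the available energy and $\gamma$ is the cost function. There is a symbol $0\in\X$ with $\gamma(0)=0$, and $S(b,e)$ is non-decreasing in $b$.\footnote{Monotonicity holds in all the examples of \cite{MH} and is used tacitly in \cite[Sec.~V-C]{MH} to obtain \eqref{eq:mono} below. It cannot be dropped. For a noiseless binary channel with $\gamma(x)=x$, $\bc=2$, $S(2,e)=0$ and $S(0,e)=S(1,e)=1$, the capacity is $\log2$, whereas $\oC_1=0$ in Theorem~\ref{thm:main}.} The arrivals are independent of $B_1$ and form a homogeneous Markov chain of order $r\ge0$ with an arbitrary initial distribution. The case $r=0$ is the i.i.d.\ case. Conditioning on $h\in\E^r$ means that $E_1,E_2,\ldots$ are generated from the history $E_{1-r}^0=h$.

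\subsection{Three Channel Models}

We keep the names used in \cite{MH}.
\begin{itemize}
\item \emph{EH-SC1}: the input $X_n$ is a function of the message and $S^n$.
\item \emph{EH-SC2}: the input $X_n$ is a function of the message, $B_1$ and $E^n$.
\item \emph{FSC-X}: the energy model is replaced by an arbitrary finite state channel $p(y_ns_{n+1}\cn x_ns_n)$ with state alphabet $\St$. The input $X_n$ is a function of the message and $S^n$, and must lie in a prescribed non-empty set $\X(S_n)$.
\end{itemize}
An encoder must respect the constraint for all values of its arguments. The message $M$ is uniform and independent of the initial state and the arrivals, and the decoder sees only the outputs. The capacity $C$ is the supremum of the rates $R$ for which there are length-$n$ codes with at least $e^{nR}$ messages and average error probability tending to $0$ as $n\to\infty$.

For the energy models put $\X(s)=\{x:\gamma(x)\le s\}$. By \eqref{eq:energy} an EH-SC2 encoder can compute $S^n$, so upper bounds for EH-SC2 also hold for EH-SC1. Since $S_{n+1}$ is a function of $(X_n,S_n,E_{n+1})$, EH-SC1 with i.i.d.\ arrivals is an FSC-X.

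\subsection{Strategies and Surrogate Channels}

\begin{definition}
For FSC-X, a \emph{strategy} of length $N$ from the state $s_1$ is a list of maps $x_n=u_n(s_2^n)\in\X(s_n)$, $n\le N$. For EH-SC2, a \emph{strategy} of length $N$ from the level $b$ is a list of maps $x_n=u_n(e^n)$, $n\le N$, that satisfies \eqref{eq:energy} for all $e^N$ when $B_1=b$. The set of the latter strategies is denoted by $\U_N(b)$.
\end{definition}

We write $U$ for a random strategy, drawn independently of the arrivals and the channel, and $\max_U$ for the maximum over its distribution. An input of the equivalent channels in \cite{MH} lists one strategy for every initial state or level. Once that state or level is fixed only one entry is used, so the maxima below equal those in \cite{MH}.

If the same arrivals and inputs are applied to two batteries, the fuller one stays at least as full, by induction in \eqref{eq:energy}. Hence
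\begin{equation}\label{eq:mono}
\U_N(0)\subseteq\U_N(b)\subseteq\U_N(\bc).
\end{equation}

\begin{definition}
Fix $m\ge1$ and $l\ge0$, with $l=0$ unless the model is EH-SC2. The \emph{surrogate channel} has as its input alphabet the set $\V$ of all maps $v$ with $v(s^m,e^l)\in\X(s_m)$. On input $V_n$ it transmits $X_n=V_n(S_{n-m+1}^n,E_{n-l+1}^n)$, with fixed dummy values at times before $1$, and outputs $Y_n$.
\end{definition}

A code for the surrogate channel is a code for the original one. From time $n_0=\max\{m,l,r\}$ on, the surrogate is a finite state channel with state
\[ Z_n=\big(S_{n-m+1}^n,\;E_{n-\max\{l,r\}+1}^n\big), \]
where $r=0$ for FSC-X. Indeed, $(V_n,Z_n)$ determines $X_n$ and, with it, the conditional law of $(Y_n,Z_{n+1})$ given the past. Let $P_v$ be the transition matrix of the state under the input $v$. Input processes $\{V_n\}$ are drawn independently of the initial state, the arrivals and the channel. Their information density is $i_N=\log\frac{p(V^N,Y^N)}{p(V^N)p(Y^N)}$.

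\section{The Capacity Theorem}\label{sec:theorem}

For an FSC-X define $c_0=0$ and
\begin{equation}\label{eq:dp}
c_N(s)=\max_{P_X\text{ on }\X(s)}\big\{I(X;YS')+\Ex\,c_{N-1}(S')\big\},\qquad (Y,S')\sim p(\cdot\cn X,s).
\end{equation}

\begin{theorem}[Mao and Hassibi \cite{MH}]\label{thm:main}
The following bounds hold.
\begin{enumerate}
\item[(a)] In any of the three models, let the input $\{V_n\}$ of a surrogate channel satisfy one of these conditions:
\begin{enumerate}
\item[i)] it is AMS and ergodic, and $\lim_{L}\delta(P_{V_n}\cdots P_{V_{n+L-1}})=0$ a.s.\ for every $n$;
\item[ii)] it is stationary and ergodic, and $\delta(P_{v_1}\cdots P_{v_L})<1$ for some word $v^L$ of positive probability;
\item[iii)] it is finite-order Markov, and the chain underlying $\{(V_n,Z_{n+1})\}$ or $\{(V_n,Y_n,Z_{n+1})\}$ is irreducible.
\end{enumerate}
Then $\{(V_n,Y_n)\}$ is AMS and ergodic, and almost surely
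\[ \lim_{N\to\infty}\frac{i_N}{N}=\lim_{N\to\infty}\frac1NI(V^N;Y^N)\le C. \]
\item[(b)] For FSC-X and every $N\ge1$,
\[ C\le\frac1N\max_{s}\max_UI(U;Y^NS_2^{N+1}\cn S_1=s)=\frac1N\max_sc_N(s). \]
\item[(c)] For EH-SC2 and every $N\ge1$,
\[ C\le\oC_N\triangleq\frac1N\max_{h\in\E^r}\ \max_{U\in\U_N(\bc)}I(U;Y^N\cn E^N,h). \]
\item[(d)] For EH-SC2 with i.i.d.\ arrivals and every $N\ge1$,
\[ C\ge\uC_N\triangleq\frac1N\max_{U\in\U_N(0)}I(U;Y^N). \]
Moreover, $\lim_N\uC_N=\sup_N\uC_N$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (a) covers the achievable rates of \cite[Sec.~IV, Lemmas~IV.1--IV.4]{MH}. Condition ii) says that under the word $v^L$ any two states can reach a common state. It holds for every stationary ergodic input when the surrogate is indecomposable, since then all sufficiently long products have $\delta<1$. Parts (b), (c) and (d) are \cite[Theorems~V.1, V.3 and V.2]{MH}, respectively, with the evaluation from \cite[Theorems~VI.1 and VI.2]{MH} included in (b). The general capacity formula that \cite{MH} quotes from Verd\'u and Han \cite{VH} is not needed.
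\end{remark}

Besides Birkhoff's ergodic theorem and L\'evy's zero-one law, we use the following standard facts, all of which the proofs in \cite{MH} also rely on in some form.
\begin{enumerate}
\item[(F1)] By Fano's inequality, $C\le\liminf_n\frac1n\sup I(M;Y^n)$, the supremum being over codes of length $n$. By random coding \cite{ShannonRC}, $C\ge I$ whenever $i_N/N$ tends in probability to a constant $I$. In particular, a DMC achieves its maximum mutual information.
\item[(F2)] If $\mu$ is AMS, then $\omu$ is a stationary probability measure that agrees with $\mu$ on invariant events, and $\frac1k\sum_{n<k}\int g\circ T^n\ud\mu\to\int g\ud\omu$ for every bounded measurable $g$ \cite{GK}. An irreducible finite Markov chain is AMS and ergodic for any initial distribution.
\item[(F3)] (Shannon--McMillan--Breiman \cite{GK,Gray}.) For a finite alphabet AMS ergodic process $\{A_n\}$, the limit $\lim_N\frac1NH(A^N)$ exists and $-\frac1N\log p(A^N)$ tends to it a.s.
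\item[(F4)] If $f$ is a vector with entries in $[0,1]$, any two entries of $Pf$ differ by at most $\delta(P)$. Also $\delta(PQ)\le\delta(P)\delta(Q)$ \cite{Dobrushin}.
\end{enumerate}

\section{Achievable Rates}\label{sec:rates}

\subsection{Stationarity and Ergodicity from One Inequality}

Let $(\Omega,\mu,T)$ be AMS and ergodic, and let $\omega\mapsto P(\omega)$ be a measurable map into the stochastic matrices on a finite set. Draw the input $\omega$ from $\mu$. Given $\omega$, let $W_0,W_1,\ldots$ be a Markov chain whose step from $W_n$ to $W_{n+1}$ has the matrix $P(T^n\omega)$. The law of $W_0$ may depend measurably on $\omega$. This setting includes every one-sided Markov channel in the sense of \cite{KR}. Put
\[ \Phi_L(\omega)=P(\omega)P(T\omega)\cdots P(T^{L-1}\omega),\qquad \delta_L(\omega)=\delta(\Phi_L(\omega)). \]
The joint process is $\xi=(\omega,W_0,W_1,\ldots)$, with the shift $T\xi=(T\omega,W_1,W_2,\ldots)$. The next lemma is the one-sided case of \cite[Theorem~B.4]{MH}, the main ergodicity result in the appendices of that paper.

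\begin{lemma}\label{lem:erg}
If $\lim_L\delta_L(T^n\omega)=0$ a.s.\ for every $n\ge0$, then $\xi$ is AMS and ergodic.
\end{lemma}

\begin{IEEEproof}
Fix an event $F$ and a state $a_0$. Let $f(\omega,a)$ be the probability that $\xi\in F$ when the input is $\omega$ and the chain is started at $a$. When it is started at $a_0$, the probability that $T^L\xi\in F$ is
\[ g_L(\omega)=\sum_a\Phi_L(\omega)_{a_0,a}\,f(T^L\omega,a). \]
By the Markov property, $\Pr(T^{n+L}\xi\in F\cn\omega,W_0^n)$ is the same sum evaluated at $T^n\omega$, with the row $W_n$ in place of the row $a_0$. So by (F4), almost surely
\begin{equation}\label{eq:key}
\big|\Pr(T^{n+L}\xi\in F\cn\omega,W_0^n)-g_L(T^n\omega)\big|\le\delta_L(T^n\omega).
\end{equation}

\emph{AMS.} Take expectations in \eqref{eq:key} and average over $n$ with $L$ fixed. By (F2), every limit point of $\frac1k\sum_{n<k}\Pr(T^n\xi\in F)$ lies within $\int\delta_L\ud\omu$ of $\int g_L\ud\omu$. The event $D=\{\lim_L\delta_L=0\}$ has $\mu(T^{-n}D)=1$ for all $n$, so $\omu(D)=1$ and $\int\delta_L\ud\omu\to0$. Hence there is only one limit point.

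\emph{Ergodicity.} Let $F$ be invariant. Then the events $\{T^{n+L}\xi\in F\}$ and $\{\xi\in F\}$ coincide, and $g_L=g_0$. Letting $L\to\infty$ in \eqref{eq:key} gives
\[ \Pr(\xi\in F\cn\omega,W_0^n)=g_0(T^n\omega)\quad\text{a.s.} \]
By L\'evy's zero-one law, the left side tends a.s.\ to the indicator of $\{\xi\in F\}$ as $n\to\infty$. So $\{\xi\in F\}$ agrees a.s.\ with $\{\omega:g_0(T^n\omega)\to1\}$. This is an invariant event of the input, and therefore has probability $0$ or $1$.
\end{IEEEproof}

\begin{remark}
Kieffer and Rahe \cite{KR} prove the AMS property even when $\delta_L$ does not tend to $0$, and we do not reprove that. The hypothesis $\delta_L\to0$ is already present in \cite{GDG,MH} for the sake of ergodicity. Using it for the AMS property as well is what removes their construction.
\end{remark}

\subsection{The Surrogate Channels}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}(a)]
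By the definitions, being AMS and ergodic is unaffected by finitely many initial terms and is preserved by measurable maps that commute with the shift. So we may start at time $n_0$.

We first show that $\{(V_n,Z_n)\}$ is AMS and ergodic. Under i) this is Lemma~\ref{lem:erg}, with input $\{V_n\}$ and chain $\{Z_n\}$. Under ii), Birkhoff's theorem shows that $v^L$ a.s.\ has infinitely many disjoint occurrences. By (F4) each contributes a fixed factor less than $1$ to the bound on $\delta$, so i) holds. Under iii) the claim follows from (F2).

Given the whole process $\{(V_n,Z_n)\}$, the outputs are independent, and the law of $Y_n$ is a fixed function of $(V_n,Z_n,Z_{n+1})$. They thus form a chain whose transition matrices have equal rows. Lemma~\ref{lem:erg} applies again, now with input $\{(V_n,Z_n)\}$ and $\delta_L=0$ for $L\ge1$. Hence $\{(V_n,Y_n)\}$, $\{V_n\}$ and $\{Y_n\}$ are AMS and ergodic. Applying (F3) to these three processes gives the limit of $i_N/N$, and by (F1) this limit is at most $C$.
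\end{IEEEproof}

\section{Capacity Bounds}\label{sec:bounds}

\subsection{Upper Bounds for FSC-X / EH-SC1}

Write $O_n=(Y_n,S_{n+1})$ for what a receiver with state information observes at time $n$.

\begin{definition}
A \emph{run} of length $N$ from the state $s$ is a family of finitely valued random variables $(M,X^N,O^N)$ such that $S_1=s$ and, for each $n$, we have $X_n\in\X(S_n)$ and the law of $O_n$ given $(M,X^n,O^{n-1})$ is $p(\cdot\cn X_n,S_n)$.
\end{definition}

Nothing is assumed about the law of $M$ or about how the inputs are chosen. Consequently, conditioned on a value of $O^j$, the variables $(M,X_{j+1}^N,O_{j+1}^N)$ form a run from $S_{j+1}$.

\begin{lemma}\label{lem:run}
Every run of length $N$ from $s$ satisfies $I(M;O^N)\le c_N(s)$. Equality holds for some run in which $M$ is a random strategy that generates the inputs. Every run of length $kN$ satisfies
\begin{equation}\label{eq:blocks}
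I(M;O^{kN})\le k\max_sc_N(s).
\end{equation}
\end{lemma}

\begin{IEEEproof}
We prove the first two claims by induction, the case $N=0$ being trivial. By the chain rule,
\begin{equation}\label{eq:chain}
I(M;O^N)=I(M;O_1)+I(M;O_2^N\cn O_1)\le I(X_1;O_1)+\Ex\,c_{N-1}(S_2)\le c_N(s).
\end{equation}
Here the first term is bounded by data processing, and the second by the induction hypothesis for each value of $O_1$.

For equality, draw $X_1$ from a maximizer in \eqref{eq:dp}. Independently, for each state $t$ draw an optimal strategy $U^{(t)}$ of length $N-1$ from $t$. Let $M=(X_1,(U^{(t)})_t)$ be the strategy that sends $X_1$ and then follows $U^{(S_2)}$. As $X_1$ is a function of $M$, we have $I(M;O_1)=I(X_1;O_1)$. Given $O_1=(y,t)$, the strategy $U^{(t)}$ keeps its law and $O_2^N$ depends on $M$ only through it. So both inequalities in \eqref{eq:chain} are equalities.

Finally, $I(M;O^{kN})=\sum_{j=0}^{k-1}I(M;O_{jN+1}^{(j+1)N}\cn O^{jN})$, and the first claim bounds each term by $\max_sc_N(s)$.
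\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}(b)]
The equality is Lemma~\ref{lem:run}. Extend a code of length $n$ with permitted symbols to length $kN$, where $k=\lceil n/N\rceil$. Given $S_1$, which is independent of $M$, the code produces a run. Hence $I(M;Y^n)\le I(M;O^{kN}\cn S_1)\le k\max_sc_N(s)$, and (F1) gives the bound.
\end{IEEEproof}

\subsection{Bounds for EH-SC2}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}(c)]
Define an FSC-X, the \emph{block channel}, with states $h\in\E^r$ and unconstrained inputs $u\in\U_N(\bc)$. In one use it draws $E^N$ given $h$, sends $u_1(E^1),\ldots,u_N(E^N)$ over the DMC, and outputs $(Y^N,E^N)$. Its next state consists of the last $r$ entries of $(h,E^N)$. This state is a function of $h$ and the output, and $E^N$ is independent of the input, so
\[ \max_hc_1(h)=\max_h\max_UI(U;Y^NE^N\cn h)=N\oC_N. \]

Extend an EH-SC2 code of length $n$ with zeros to length $r+kN$, where $k=\lceil n/N\rceil$. Cut the times after $r$ into $k$ blocks of length $N$. Once $M$, $B_1$ and the arrivals before a block are fixed, the encoder acts in that block as a strategy from the current battery level. By \eqref{eq:mono} this strategy lies in $\U_N(\bc)$. Given $M$ and everything before the block, the law of the block's arrivals depends only on the preceding $r$ arrivals. Therefore, conditioned on $(E^r,Y^r)$, the $k$ blocks form a run of the block channel. Applying \eqref{eq:blocks} to single uses of that channel,
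\[ I(M;Y^n)\le H(E^r,Y^r)+k\max_hc_1(h)\le r\log(|\E||\Y|)+kN\oC_N. \]
Now (F1) gives $C\le\oC_N$.
\end{IEEEproof}

For the lower bound we use the block code of \cite{MH} and Fano's inequality, as they do. These two already force the convergence, so their superadditivity argument can be omitted.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}(d)]
By \eqref{eq:mono}, strategies from $\U_N(0)$ can be used one after another, whatever the battery holds. With i.i.d.\ arrivals the blocks then form a DMC of capacity $N\uC_N$. So $\uC_N\le C$ for every law of $B_1$. Let $C_0$ be the capacity when $B_1=0$. In that case a code of length $n$ assigns a strategy in $\U_n(0)$ to each message, so $I(M;Y^n)\le n\uC_n$. By (F1), $\sup_N\uC_N\le C_0\le\liminf_n\uC_n$.
\end{IEEEproof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Other Forms of the Upper Bounds}\label{sec:relax}

We now recover the reformulations and relaxations in \cite[Sec.~VI]{MH}.

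\subsection{Upper Bounds for FSC-X / EH-SC1}

\begin{corollary}[{\cite[Theorems~VI.1--VI.3]{MH}}]\label{cor:fsc}
Consider an FSC-X with any law of $S_1$, and let each $X_n$ be drawn from a kernel $p_n(\cdot\cn S_n)$ supported on $\X(S_n)$. Then
\[ \max_{p_1,\ldots,p_N}\sum_{n=1}^NI(X_n;O_n\cn S_n)=\Ex\,c_N(S_1)\le\Ex\,c'_N(S_1)=\max_{p_1,\ldots,p_N}\sum_{n=1}^NH(X_n\cn S_n), \]
where $c'_0=0$ and $c'_N(s)=\log\sum_{x\in\X(s)}\exp\big(\sum_{y,t}p(y,t\cn x,s)\,c'_{N-1}(t)\big)$.
\end{corollary}

\begin{IEEEproof}
By \eqref{eq:dp}, $I(X_n;O_n\cn S_n)\le\Ex\,c_{N-n+1}(S_n)-\Ex\,c_{N-n}(S_{n+1})$, with equality for the maximizing kernels. Summing over $n$ gives the first equality. Since $\max_{P_X}\{H(X)+\Ex\,a(X)\}=\log\sum_xe^{a(x)}$, the functions $c'_N$ obey \eqref{eq:dp} with $H(X)$ in place of $I(X;YS')$, and the last equality follows in the same way. The inequality holds because $I(X_n;O_n\cn S_n)\le H(X_n\cn S_n)$.
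\end{IEEEproof}

\subsection{Upper Bounds for EH-SC2}

Let $B_1=\bc$. Call kernels $p(x_n\cn x^{n-1}e^n)$, $n\le N$, \emph{legal} if the inputs they generate always satisfy \eqref{eq:energy}. In this subsection $c_N$ refers to the FSC-X with state $Z_n=(S_n,E_{n-r+1}^n)$, input $X_n\in\X(S_n)$ and output $(Y_n,E_{n+1})$. The next statement, together with Corollary~\ref{cor:fsc} for this channel, gives \cite[Theorems~VI.4--VI.7]{MH}.

\begin{corollary}
The bound $\oC_N$ is a maximized directed information, and has a relaxation of linear complexity:
\[ N\oC_N=\max_h\max_{\text{legal}}\sum_{n=1}^NI(X^n;Y_nE_{n+1}\cn Y^{n-1}E^n,h)\le\max_h\Ex[c_N(Z_1)\cn h]. \]
\end{corollary}

\begin{IEEEproof}
Fix $h$ and a random $U\in\U_N(\bc)$. The arrivals are independent of $U$, and $E_{N+1}$ is independent of $(U,Y^N)$ given $E^N$. Hence
\begin{equation}\label{eq:directed}
I(U;Y^N\cn E^N)=I(U;Y^NE_2^{N+1}\cn E_1)=\sum_{n=1}^NI(U;Y_nE_{n+1}\cn Y^{n-1}E^n).
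\end{equation}
Given $E_1$ we have a run from $Z_1$ with $M=U$. So by Lemma~\ref{lem:run} the middle expression is at most $\Ex\,c_N(Z_1)$.

In the $n$-th summand of \eqref{eq:directed} we may replace $U$ by $X^n$: under the conditioning, $X^n$ is a function of $U$, and $(Y_n,E_{n+1})$ depends on $U$ only through $X_n$. The joint law of the remaining variables is $p(e^{N+1}\cn h)\prod_np(x_n\cn x^{n-1}e^n)p(y_n|x_n)$, where
\[ p(x_n\cn x^{n-1}e^n)=\Pr\big(U_n(e^n)=x_n\ \big|\ U_j(e^j)=x_j\text{ for all }j<n\big). \]
These kernels are legal if we let them send $0$ after histories of probability zero. Conversely, any legal kernels arise from a random strategy, as in \cite{TM}: for $n=1,\ldots,N$ and each $e^n$, draw $U_n(e^n)$ from $p(\cdot\cn U_1(e^1),\ldots,U_{n-1}(e^{n-1}),e^n)$. Maximizing over $U$ and $h$ completes the proof.
\end{IEEEproof}

\section{Conclusions}\label{sec:concl}

The capacity bounds of Mao and Hassibi follow from standard coding and entropy theorems together with two inequalities. Inequality \eqref{eq:key} supplies the stationarity and ergodicity behind the achievable rates. Inequality \eqref{eq:chain} supplies the upper bounds and their recursions, with the choice of state and output deciding which bound results. The arguments do not address the conjecture in \cite{MH} that input functions of the current energy state alone achieve capacity.

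\appendix[Two-Sided Markov Channels]

Theorem~B.4 of \cite{MH} is also stated for two-sided channels, and we deduce that case here. Keep the hypotheses of Lemma~\ref{lem:erg}, but let $T$ have a measurable inverse and let the chain $\{W_n\}$ be indexed by all integers. Write $\nu_\omega$ for its law given $\omega$, and $\mu\nu$ for the joint law.

\begin{lemma}
The measure $\mu\nu$ is AMS and ergodic.
\end{lemma}

\begin{IEEEproof}
For each integer $n$, $\delta_L(T^{n-L}\omega)$ is non-increasing in $L$ by (F4). Its $\omu$-integral equals $\int\delta_L\ud\omu$, which tends to $0$ as in Lemma~\ref{lem:erg}. So the invariant set $G$ on which $\lim_L\delta_L(T^{n-L}\omega)=0$ for all $n$ has $\mu(G)=\omu(G)=1$. For $\omega\in G$, any two chains with the matrices $P(T^n\omega)$ have time-$n$ marginals within $\delta_L(T^{n-L}\omega)$ of each other for every $L$, so they have the same law. Hence the shift carries $\nu_\omega$ to $\nu_{T\omega}$. With $q(\omega)=\nu_\omega\{w:(\omega,w)\in F\}$, this gives $\mu\nu(T^{-n}F)=\int q\circ T^n\ud\mu$. By (F2), $\mu\nu$ is AMS with stationary mean $\omu\nu$, and it remains to show that $\omu\nu$ is ergodic.

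Let $F$ be invariant. Approximate it in $\omu\nu$-measure by events that involve $\omega$ and finitely many $W_n$. Shifting such an event does not change its error, so we may assume that only indices $n\ge0$ occur. Thus $F$ agrees a.s.\ with an event $F'$ of $(\omega,W_0,W_1,\ldots)$, and hence with $\limsup_{n\to\infty}T^{-n}F'$, an invariant event of this one-sided process. The measure $\omu$ is stationary and ergodic, and $\delta_L\to0$ holds $\omu$-a.s. Lemma~\ref{lem:erg} with input law $\omu$ therefore gives $\omu\nu(F)\in\{0,1\}$.
\end{IEEEproof}

\end{document}
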